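\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proofof}[1]{\noindent{\it Proof of
#1.}}{\hfill$\square$\\\mbox{}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\reg}{V_{\mathrm{reg}}}
\DeclareMathOperator{\td}{topdeg}
\DeclareMathOperator{\degs}{degs}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Weyl's theorem and the Noether number\\ in all non-modular characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In characteristic zero, Weyl's polarization theorem implies that the Noether number of a finite group is attained on its regular representation. In positive characteristic this was known when the characteristic is large in terms of the group, and polarization fails for small primes. We prove that the conclusion holds whenever the characteristic does not divide the group order. More generally, for a linearly reductive group the invariants of $\dim V$ copies of a representation $V$ yield generators, in the same degrees, for the invariants of any number of copies. The proof replaces complete reducibility of the modules of the symmetric group by the self-duality of its simple modules.
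\end{abstract}

\section{Introduction}\label{sec:intro}

Unless stated otherwise, $G$ denotes a finite group and $\F$ a field in which $|G|$ is invertible. For a finite dimensional $\F G$-module $W$ let $S(W)^G$ be the algebra of $G$-invariants in the symmetric algebra $S(W)$, and let $\beta(G,W)$ be the largest degree in a minimal homogeneous generating system of $S(W)^G$. The {\it Noether number} of $G$ over $\F$ is
\[\beta(G)=\sup_W\beta(G,W).\]
It is at most $|G|$ by \cite{noether}, \cite{fleischmann}, \cite{fogarty}.

A lower bound for $\beta(G)$ requires only one well chosen module. For instance, Cziszter and Domokos \cite{CzD:lower} used induced modules to prove that $\beta(G)>\beta(H)$ for all proper subgroups $H$. To find the exact value one has to control all modules at once. In characteristic zero the following classical result reduces this task to the regular module $\reg=\F G$. We write $V^m=V\otimes\F^m$ for the direct sum of $m$ copies of $V$. For $m\ge n$, the {\it polarizations} of $S(V^n)^G$ are the elements of the $\GL_m(\F)$-submodule that it generates in $S(V^m)^G$.

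\begin{theorem}\label{thm:classical} {\rm [Weyl \cite{weyl}, Schmid \cite{schmid}]}
Suppose that $\mathrm{char}(\F)=0$. If $m\ge n=\dim V$, then $S(V^m)^G$ is generated by the polarizations of $S(V^n)^G$, and so
\begin{align}\label{eq:weyl}
\beta(G,V^m)=\beta(G,V^n).
\end{align}
Furthermore,
\begin{align}\label{eq:schmid}
\beta(G)=\beta(G,\reg).
\end{align}
\end{theorem}

Several authors have studied how much of this survives in characteristic $p>0$. Smith \cite{smith} proved \eqref{eq:schmid} for $p>|G|$. The work closest to ours is that of Knop \cite{knop}. He showed that polarization from $m\ge\dim V$ copies works in degrees at most $(p-1)m$ \cite[Theorem 5.1]{knop}, and used this to weaken Smith's lower bound on $p$ \cite[Corollary 7.5]{knop}. Derksen and Makam \cite{derksen-makam} proved Weyl's theorem for good modules of connected reductive groups in large characteristic. Draisma, Kemper and Wehlau \cite{DKW} removed all restrictions on the characteristic, but for separating invariants instead of generators.

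For small $p$ the first assertion of Theorem~\ref{thm:classical} is false, even for cyclic groups of order prime to $p$. We show that \eqref{eq:weyl} and \eqref{eq:schmid} hold nevertheless.

\begin{theorem}\label{thm:regular}
For every finite group $G$ and every field $\F$ in which $|G|$ is invertible we have
\[\beta(G)=\beta(G,\reg).\]
Moreover, if $S(W)^G$ has a minimal generator of degree $d$ for some $\F G$-module $W$, then so does $S(\reg)^G$.
\end{theorem}

\begin{example}\label{example:sharp}
Theorem~\ref{thm:regular} covers all characteristics in which it can hold, including some in which polarization fails.
\begin{enumerate}
\item If $\mathrm{char}(\F)$ divides $|G|$ and $V$ is faithful, then $\beta(G,V^m)$ tends to infinity with $m$, by Richman \cite{richman}. Thus \eqref{eq:weyl} fails for large $m$, and \eqref{eq:schmid} fails as well.
\item Let $\F$ be algebraically closed of characteristic $2$, and let $G=C_3$ act faithfully on $V=\F x$. Then $S(V)^G=\F[x^3]$. In $S(V^3)=\F[x_1,x_2,x_3]$ the polarizations of $x^3$ span the space with basis $x_i^2x_j$ $(1\le i,j\le 3)$. They miss the generator $x_1x_2x_3$. Proposition~\ref{prop:failure} shows that polarization always fails when the Noether number is large compared with $p$ and $\dim V$.
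\end{enumerate}
\end{example}

We deduce Theorem~\ref{thm:regular} from two results on vector invariants. In these, $G$ may be any linearly reductive algebraic group over $\F$, the modules being rational and finite dimensional. For a graded algebra $R$ let $R_+$ be the sum of its components of positive degree. The set of degrees of a minimal homogeneous generating system of $R=S(W)^G$ is
\[\degs(G,W)=\{d\mid (R_+/R_+^2)_d\neq 0\}.\]
Our first main result extends \eqref{eq:weyl} to every characteristic.

\begin{theorem}\label{thm:degrees}
Let $G$ be linearly reductive, let $U,V$ be $G$-modules, and let $n=\dim V\ge1$. Then for all $m$ we have
\[\degs(G,U\oplus V^m)\subseteq \degs(G,U\oplus V^n),\]
with equality when $m\ge n$. In particular, $\beta(G,U\oplus V^m)=\beta(G,U\oplus V^n)$ for $m\ge n$.
\end{theorem}

The second result provides the generators themselves. Set
\[T_{a,d}=S(U)_a\otimes V^{\otimes d},\]
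and for $v\in V$ denote by $v^{(j)}$ the corresponding element of the $j$th summand of $V^m$. Every map $\varphi:\{1,\dots,d\}\to\{1,\dots,m\}$ defines a $G$-equivariant linear map
\[\pi_\varphi:T_{a,d}\to S(U\oplus V^m),\qquad
u\otimes v_1\otimes\cdots\otimes v_d\mapsto u\,v_1^{(\varphi(1))}\cdots v_d^{(\varphi(d))}.\]
The elements $\pi_\varphi(t)$ are called the {\it specializations} of $t\in T_{a,d}$. An invariant $f$ that is {\it multihomogeneous} (that is, homogeneous in $U$ and in each copy of $V$) lies in the image of some $\pi_\varphi$. By linear reductivity $f=\pi_\varphi(\tilde f)$ for some $\tilde f\in T_{a,d}^G$. We call any such $\tilde f$ a {\it multilinear lift} of $f$.

\begin{theorem}\label{thm:generators}
Let $G,U,V,n$ be as in Theorem~\ref{thm:degrees}. Take multihomogeneous generators $f_1,\dots,f_r$ of $S(U\oplus V^n)^G$, and choose an arbitrary multilinear lift $\tilde f_i$ of each $f_i$. Then for every $m\ge1$ the algebra $S(U\oplus V^m)^G$ is generated by the specializations of $\tilde f_1,\dots,\tilde f_r$.
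\end{theorem}

In characteristic zero a scalar multiple of the full polarization of $f$ is a multilinear lift of $f$, so this contains Weyl's theorem for linearly reductive groups. In Example~\ref{example:sharp} (2) the full polarization of $x^3$ is zero, whereas its multilinear lift is $x\otimes x\otimes x$.

\medskip
\begin{proofof}{Theorem~\ref{thm:regular}}
The set $\degs(G,W)$ does not change under extension of scalars, so we may assume that $\F$ is algebraically closed. Let $V_1,\dots,V_s$ be the simple $\F G$-modules and $n_i=\dim V_i$. Then $\reg\cong\bigoplus_iV_i^{n_i}$, and any module has the form $W\cong\bigoplus_iV_i^{m_i}$. Replace $m_i$ by $n_i$ for one index $i$ at a time. By Theorem~\ref{thm:degrees} no degree is lost in any step, hence $\degs(G,W)\subseteq\degs(G,\reg)$.
\end{proofof}

These results identify a module on which $\beta(G)$ is attained. They do not evaluate $\beta(G)$ or compare its values in different characteristics, and they do not cover reductive groups that are not linearly reductive.

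Section~\ref{sec:multilinear} contains the key statement, Proposition~\ref{prop:key}, which concerns only the symmetric group. Theorems~\ref{thm:degrees} and \ref{thm:generators} are derived from it in Section~\ref{sec:vector}, where we also pass to arbitrary base rings. Section~\ref{sec:kth} treats the $k$th Noether number and the algebra of coinvariants.

\section{Multilinear elements}\label{sec:multilinear}

Keep the notation of Theorem~\ref{thm:degrees}. The only consequence of linear reductivity that we need is the {\it Reynolds operator} $\tau^G$. It projects every $G$-module onto its subspace of invariants and commutes with all $G$-module homomorphisms. For finite $G$ it is the average over the group.

For $m\ge1$ write $L(m)=S(U\oplus V^m)$. This algebra is bigraded, with components $L(m)_{a,d}=S(U)_a\otimes S(V^m)_d$. The sum
\[T=\bigoplus_{a,d\ge0}T_{a,d}\]
is a bigraded associative algebra, namely the tensor product of $S(U)$ with the tensor algebra of $V$. The symmetric group $\Sigma_d$ acts on $T_{a,d}$ by permuting the factors of $V^{\otimes d}$, and this action commutes with that of $G$.

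For a subspace $X\subseteq T_{a,d}$, let $\overline X$ be the $\F\Sigma_d$-submodule generated by $X$, and let
\[X[m]=\sum_{\varphi}\pi_\varphi(X)\subseteq L(m)_{a,d},\]
where $\varphi$ runs over all maps $\{1,\dots,d\}\to\{1,\dots,m\}$. Both operations extend componentwise to bigraded subspaces of $T$. Passing between $T$ and $L(m)$ in this way is standard in Schur--Weyl theory, see \cite{weyl}, \cite{green}.

\begin{lemma}\label{lemma:basic}
Let $X,Y$ be bigraded subspaces of $T$ and let $m\ge1$.
\begin{enumerate}
\item[(i)] $\overline X[m]=X[m]$.
\item[(ii)] $(XY)[m]=X[m]\,Y[m]$.
\item[(iii)] $T[m]=L(m)$ and $T^G[m]=L(m)^G$.
\item[(iv)] $T_{a,d}^G$ is a direct summand of the $\F\Sigma_d$-module $T_{a,d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $L(m)$ is commutative, $\pi_\varphi(\sigma\cdot t)=\pi_{\varphi\circ\sigma}(t)$ for $\sigma\in\Sigma_d$. This gives (i).

Let $x\in T_{a,d}$ and $y\in T_{a',d'}$. A map $\varphi$ on $\{1,\dots,d+d'\}$ is the concatenation of a map $\psi$ on $\{1,\dots,d\}$ and a map $\psi'$ on $\{1,\dots,d'\}$, and every pair $(\psi,\psi')$ occurs. As $\pi_\varphi(xy)=\pi_\psi(x)\pi_{\psi'}(y)$, we get (ii).

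Every monomial of $L(m)$ is a specialization, so $T[m]=L(m)$. Applying $\tau^G$, which commutes with each $\pi_\varphi$, we obtain the second equality of (iii). Finally, the projection $\tau^G:T_{a,d}\to T_{a,d}^G$ commutes with $\Sigma_d$, which proves (iv).
\end{proof}

We shall use the following well known fact, see James \cite[Theorems 4.12 and 11.5]{james}. It also follows from the Brauer--Nesbitt theorem, because every permutation is conjugate to its inverse.

\begin{lemma}\label{lemma:selfdual}
Over any field $\F$, every simple $\F\Sigma_d$-module $D$ is isomorphic to its dual. That is, $D$ carries a non-degenerate $\Sigma_d$-invariant bilinear form.
\end{lemma}

\begin{proposition}\label{prop:key}
Let $Y$ be a direct summand of the $\F\Sigma_d$-module $T_{a,d}$, and let $X$ be a subspace of $Y$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\overline X=Y$;
\item[(b)] $X[m]=Y[m]$ for all $m\ge1$;
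\item[(c)] $X[m]=Y[m]$ for some $m\ge n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{lemma:basic} (i) shows that (a) implies (b), and (b) clearly implies (c). Suppose that $\overline X\neq Y$, and fix $m\ge n$. We construct a linear form on $L(m)_{a,d}$ that vanishes on $X[m]$ but not on $Y[m]$.

Choose a simple quotient $D$ of the non-zero $\F\Sigma_d$-module $Y/\overline X$. Composing the surjection $Y\to D$ with a $\Sigma_d$-equivariant projection of $T_{a,d}$ onto $Y$, we get an $\F\Sigma_d$-module homomorphism
\begin{align}\label{eq:alpha}
\alpha:T_{a,d}\to D\quad\text{ with }\quad\alpha(X)=0\ \text{ and }\ \alpha(Y)=D.
\end{align}
As an $\F\Sigma_d$-module, $T_{a,d}$ is a direct sum of copies of $V^{\otimes d}$. The map $\alpha$ is non-zero on one of them, so the simple module $D$ is a quotient of $V^{\otimes d}$.

Let $E=\F^m$, with standard basis $e_1,\dots,e_m$. Since $m\ge\dim V$, there is a linear surjection $E\to V$. Its $d$th tensor power is a $\Sigma_d$-equivariant surjection $E^{\otimes d}\to V^{\otimes d}$. Hence there is a surjective $\F\Sigma_d$-module homomorphism
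\[\gamma:E^{\otimes d}\to D.\]
The group $G$ plays no role in the choice of $\gamma$.

Let $B$ be the bilinear form on $D$ given by Lemma~\ref{lemma:selfdual}, and define
\[\Lambda:T_{a,d}\otimes E^{\otimes d}\to\F,\qquad \Lambda(t\otimes e)=B(\alpha(t),\gamma(e)).\]
This linear form is invariant under the diagonal action of $\Sigma_d$.

Now identify $T_{a,d}\otimes E^{\otimes d}$ with $S(U)_a\otimes(V\otimes E)^{\otimes d}$. The diagonal action then permutes the $d$ factors $V\otimes E$. By the definition of the symmetric algebra, the natural surjection
\[\pi:T_{a,d}\otimes E^{\otimes d}\to S(U)_a\otimes S(V\otimes E)_d=L(m)_{a,d}\]
has kernel spanned by the elements $z-\sigma\cdot z$, where $z\in T_{a,d}\otimes E^{\otimes d}$ and $\sigma\in\Sigma_d$. This holds in every characteristic. Therefore $\Lambda=\lambda\circ\pi$ for a linear form $\lambda$ on $L(m)_{a,d}$.

Since $\pi(t\otimes e_{\varphi(1)}\otimes\cdots\otimes e_{\varphi(d)})=\pi_\varphi(t)$, we have
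\[X[m]=\pi(X\otimes E^{\otimes d})\quad\text{ and }\quad Y[m]=\pi(Y\otimes E^{\otimes d}).\]
By \eqref{eq:alpha} the form $\lambda$ vanishes on $X[m]$. It does not vanish on $Y[m]$, because $\alpha(Y)=\gamma(E^{\otimes d})=D$ and $B\neq0$. So $X[m]\neq Y[m]$. As $m\ge n$ was arbitrary, (c) implies (a).
\end{proof}

\section{Vector invariants}\label{sec:vector}

\begin{proofof}{Theorem~\ref{thm:degrees}}
Fix $(a,d)\neq(0,0)$ and set
\[Y=T_{a,d}^G,\qquad X=\bigl((T_+^G)^2\bigr)_{a,d}\subseteq Y.\]
By Lemma~\ref{lemma:basic} (ii) and (iii), for every $m\ge1$ we have
\[Y[m]=L(m)_{a,d}^G,\qquad X[m]=\bigl((L(m)_+^G)^2\bigr)_{a,d}.\]
Thus $L(m)^G$ has a minimal generator of bidegree $(a,d)$ if and only if $X[m]\neq Y[m]$. Proposition~\ref{prop:key} applies by Lemma~\ref{lemma:basic} (iv). It shows that if $X[m]\neq Y[m]$ for one $m\ge1$, then $X[m']\neq Y[m']$ for all $m'\ge n$. Hence
\[\degs(G,U\oplus V^m)\subseteq\degs(G,U\oplus V^{m'})\qquad(m\ge1,\ m'\ge n).\]
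This also holds for $m=0$, since the minimal generators of $S(U)^G$ are the minimal generators of $L(m')^G$ of bidegree $(a,0)$. Both assertions follow.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:generators}}
Let $A$ be the unital subalgebra of $T^G$ generated by $\tilde f_1,\dots,\tilde f_r$. It is bigraded. By Lemma~\ref{lemma:basic} (ii), $A[m]$ is the subalgebra of $L(m)^G$ generated by the specializations of the $\tilde f_i$. For $m=n$ these specializations include $f_1,\dots,f_r$, so
\[A[n]=L(n)^G=T^G[n].\]
Apply Proposition~\ref{prop:key} with $X=A_{a,d}$ and $Y=T_{a,d}^G$ for each $(a,d)$. We conclude that $A[m]=T^G[m]=L(m)^G$ for all $m\ge1$.
\end{proofof}

For a finite group one can always choose generators that are averages of monomials. In that case the passage to more copies takes a particularly simple form: keep the lower indices and let the upper ones vary.

\begin{corollary}\label{cor:averages}
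Let $x_1,\dots,x_n$ be a basis of $V$, and let $\mathcal I$ be a finite set of finite sequences with entries in $\{1,\dots,n\}$. If the elements
\[\tau^G\bigl(x_{i_1}^{(j_1)}\cdots x_{i_d}^{(j_d)}\bigr),\qquad (i_1,\dots,i_d)\in\mathcal I,\quad 1\le j_1,\dots,j_d\le m,\]
generate $S(V^m)^G$ for $m=n$, then they do so for every $m\ge1$.
\end{corollary}

\begin{proof}
For a fixed sequence $(i_1,\dots,i_d)$ these elements are the specializations of $\tau^G(x_{i_1}\otimes\cdots\otimes x_{i_d})$, which is therefore a multilinear lift of each of them. Apply Theorem~\ref{thm:generators} with $U=0$.
\end{proof}

The next statement shows that multilinear lifts cannot be replaced by polarizations.

\begin{proposition}\label{prop:failure}
Let $\F$ be an infinite field of characteristic $p>0$, and suppose that $d=\beta(G,V^n)>(p-1)n^2$. Then the polarizations of $S(V^n)^G$ do not generate $S(V^d)^G$.
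\end{proposition}

\begin{proof}
Let $J$ be the ideal of $S(V^d)$ generated by the $p$th powers of the variables $x_i^{(j)}$. It contains the $p$th power of every linear form, so it is $\GL_d(\F)$-stable. A monomial of degree $d$ in $n^2$ variables has an exponent at least $p$, so $S(V^n)_d\subseteq J$. Hence all polarizations of degree $d$ lie in $J$.

Put $R=S(V^d)^G$ and suppose that the polarizations generate $R$. Then $R_d\subseteq R_+^2+J$. Both $R_+^2$ and $J$ are spanned by multihomogeneous elements, and $J$ is zero in multidegree $(1,\dots,1)$. It follows that $\pi_{\mathrm{id}}(T_{0,d}^G)\subseteq R_+^2$.

Every specialization map $\pi_\varphi:T_{0,d}\to S(V^n)$ is the composite of $\pi_{\mathrm{id}}$ with the $G$-equivariant algebra homomorphism given by $v^{(j)}\mapsto v^{(\varphi(j))}$. Consequently
\[S(V^n)_d^G=T_{0,d}^G[n]\subseteq(S(V^n)_+^G)^2,\]
contrary to $d=\beta(G,V^n)$.
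\end{proof}

\begin{remark}
Over an algebraically closed field, any finite $p'$-subgroup of $\GL(V)$ is contained in one that satisfies the hypothesis of Proposition~\ref{prop:failure}. It suffices to adjoin a scalar whose order $q$ is prime to $p$ and exceeds $(p-1)n^2$, since the degree of every non-zero homogeneous invariant is then divisible by $q$.
\end{remark}

Theorem~\ref{thm:regular} extends to base rings. For a commutative graded ring $A$ let $\beta(A)$ be the least $d$ such that $A$ is generated as a ring by its elements of degree at most $d$.

\begin{corollary}\label{cor:rings}
Let $G$ be finite, and let $K\neq0$ be a commutative ring in which $|G|$ is invertible. Suppose that $G$ acts by graded $K$-algebra automorphisms on a commutative graded $K$-algebra $A$ with $\beta(A)\le1$. Then
\[\beta(A^G)\le\beta\bigl(K[x_g\mid g\in G]^G\bigr),\qquad\text{where }h\cdot x_g=x_{hg}.\]
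\end{corollary}

\begin{proof}
By \cite[Theorem 4.5]{knop}, $\beta(A^G)$ is at most the supremum of the Noether numbers of $G$ over the fields $\F=K/\mathfrak m$, where $\mathfrak m$ runs over the maximal ideals of $K$. By Theorem~\ref{thm:regular}, the Noether number over $\F$ equals $\beta(\F[x_g\mid g\in G]^G)$. The invariants of a permutation action are spanned by the orbit sums of monomials, so $\F[x_g\mid g\in G]^G$ is a graded quotient of $K[x_g\mid g\in G]^G$. The inequality follows.
\end{proof}

\section{The $k$th Noether number and coinvariants}\label{sec:kth}

In this section $G$ is finite. For a graded vector space $X$ let $\td(X)$ be the supremum of the degrees of its non-zero components. As in \cite{CzD:3} and \cite{CzD:lower}, for $k\ge1$ put
\begin{align*}
\beta_k(G,W)&=\td\bigl(S(W)^G/(S(W)_+^G)^{k+1}\bigr),\\
b_k(G,W)&=\td\bigl(S(W)/(S(W)_+^G)^kS(W)\bigr),
\end{align*}
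and let $\beta_k(G)$ and $b_k(G)$ be the suprema over all $W$. Thus $\beta_1=\beta$, and $b=b_1$ is the top degree of the algebra of coinvariants. Cziszter and Domokos \cite{CzD:3} proved that
\begin{align}\label{eq:beta-b}
\beta_k(G,W)\le b_k(G,W)+1\quad\text{ and }\quad\beta_k(G)=b_k(G)+1.
\end{align}

\begin{theorem}\label{thm:kth}
Let $U,V$ be $\F G$-modules and $n=\dim V\ge1$. For all $k,m\ge1$ we have
\[\beta_k(G,U\oplus V^m)\le\beta_k(G,U\oplus V^n),\qquad b_k(G,U\oplus V^m)\le b_k(G,U\oplus V^n),\]
with equalities when $m\ge n$. In particular,
\[\beta_k(G)=\beta_k(G,\reg)=b_k(G,\reg)+1=b_k(G)+1.\]
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{sec:multilinear}. For $\beta_k$ take
\[Y=T_{a,d}^G,\qquad X=\bigl((T_+^G)^{k+1}\bigr)_{a,d},\]
and for $b_k$ take
\[Y=T_{a,d},\qquad X=\bigl((T_+^G)^kT\bigr)_{a,d}.\]
In both cases $Y$ is a direct summand of $T_{a,d}$. By Lemma~\ref{lemma:basic}, $Y[m]/X[m]$ is the component of bidegree $(a,d)$ of $L(m)^G/(L(m)_+^G)^{k+1}$ in the first case, and of $L(m)/(L(m)_+^G)^kL(m)$ in the second. By Proposition~\ref{prop:key}, if this component is non-zero for one $m\ge1$, then it is non-zero for all $m\ge n$. This proves the first assertion.

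For the second we may extend scalars to the algebraic closure of $\F$. Neither $\beta_k(G,W)$ nor $b_k(G,W)$ decreases when a direct summand is added to $W$, so it suffices to consider modules $W$ containing every simple module. Changing the multiplicities one at a time, as in the proof of Theorem~\ref{thm:regular}, we get $\beta_k(G,W)\le\beta_k(G,\reg)$ and $b_k(G,W)\le b_k(G,\reg)$. Now apply \eqref{eq:beta-b}.
\end{proof}

Finally, the degrees needed for arbitrarily many copies of $V$ can be bounded in terms of a single copy.

\begin{corollary}\label{cor:onecopy}
Let $V$ be an $\F G$-module of dimension $n\ge1$. Then for every $m\ge1$ we have
\[\beta(G,V^m)\le n\,b(G,V)+1\le n^2(\beta(G,V)-1)+1.\]
\end{corollary}

\begin{proof}
By \eqref{eq:beta-b} and Theorem~\ref{thm:kth},
\[\beta(G,V^m)\le b(G,V^m)+1\le b(G,V^n)+1.\]
The algebra of coinvariants of $V^n$ is a quotient of the $n$th tensor power of that of $V$, so $b(G,V^n)\le n\,b(G,V)$.

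For the second inequality we may assume that $\F$ is infinite. The ideal $S(V)_+^GS(V)$ has finite codimension and is generated in degrees at most $e=\beta(G,V)$. Therefore it contains a regular sequence of $n$ forms of degree $e$. The quotient of $S(V)$ by these forms has top degree $n(e-1)$, whence $b(G,V)\le n(e-1)$.
\end{proof}

\end{document}
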